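\documentclass[reqno,10pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ha}{\mathcal H}
\newcommand{\J}{\mathcal J}
\newcommand{\F}{\mathcal F}
\newcommand{\Pt}{\mathcal P_t}
\newcommand{\ve}{\varepsilon}
\newcommand{\jt}{\langle t\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Err}{Err}

\begin{document}

\title[Sharp decay thresholds for 2D Dirac equations]{Sharp thresholds for the local decay of small solutions of 2D nonlinear Dirac equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the orders $p$ of the nonlinearity for which small equivariant solutions of 2D Dirac equations must decay in $L^2_{loc}$. Herr, Maul\'en and Mu\~noz proved decay for $p\ge7$ (massive case) and $p\ge5$ (massless case), with vorticity $S\neq0,-1$. We prove it for every $S$, when $p\geq3$ in the massive case, when $p>3$ in the massless case, and when $p\ge2$ in the massless case if charge is conserved. Counterexamples show that none of the three ranges can be enlarged. For massless cubic models that conserve charge, including the honeycomb model of Fefferman and Weinstein, we also obtain global existence and decay from assumptions on the initial data alone. The main tools are a nonlocal virial identity and an interaction functional, both used in backward light cones.
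\end{abstract}
\maketitle

\section{Introduction}

We consider the nonlinear Dirac equation
\begin{equation}\label{NLD}
i\partial_t\psi=\Ha_m\psi+W(\psi),\qquad
\Ha_m=-i\sigma_1\partial_1-i\sigma_2\partial_2+m\beta,
\end{equation}
for $\psi:[0,\infty)\times\R^2\to\C^2$. Here $m\in\R$, $\sigma_1,\sigma_2$ are the first two Pauli matrices and $\beta=\operatorname{diag}(-1,1)$. Free solutions eventually leave every bounded region. We ask when small nonlinear solutions do the same, which in particular excludes small standing waves and breathers. Herr, Maul\'en and Mu\~noz studied this question by virial methods, in dimensions one and three in \cite{HMM1} and in dimension two in \cite{HMM2}. This paper finds the optimal form of the two-dimensional result.

\subsection{2D Dirac models}
Let $S\in\Z$ and $\mathsf R_\theta=\operatorname{diag}(e^{iS\theta},e^{i(S+1)\theta})$. A spinor has \emph{vorticity} $S$ if $\psi(r,\theta)=\mathsf R_\theta\psi(r,0)$ in polar coordinates. We write $H^1_S$ for the space of such spinors in $H^1(\R^2;\C^2)$. It is preserved by $U(t)=e^{-it\Ha_m}$.

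A map $W:\C^2\to\C^2$, of class $C^1$ in the real sense, has \emph{order} $p>1$ if
\begin{equation}\label{order}
W(0)=0,\qquad W(\mathsf R_\theta z)=\mathsf R_\theta W(z),\qquad |DW(z)|\le C_0|z|^{p-1}\quad\text{for }|z|\le1 .
\end{equation}
These conditions express the gauge property and the two pointwise bounds on $W$ used in \cite{HMM2}. We call $W$ \emph{conservative} if $\Im(\bar z\cdot W(z))=0$ for all $z$. In that case the charge $\|\psi(t)\|_{L^2}^2$ is constant. The Soler nonlinearity is conservative. So is the honeycomb nonlinearity of Fefferman and Weinstein \cite{FW},
\begin{equation}\label{HC}
W(z)=\big((\beta_1|z_1|^2+2\beta_2|z_2|^2)z_1,\ (2\beta_2|z_1|^2+\beta_1|z_2|^2)z_2\big),\qquad\beta_1,\beta_2\in\R,
\end{equation}
which contains the Kerr nonlinearity $|z|^2z$.

For Lorentz covariant cubic nonlinearities, small data in the critical space scatter. This is due to Bournaveas and Candy \cite{BC} for $m=0$ and to Bejenaru and Herr \cite{BH} for $m\ne0$. See \cite{CH} for a unified proof and \cite{CHN} for large solutions. Massless equations with $W=(\psi^\dagger A\psi)\beta\psi$, $A$ a constant matrix, are treated for smooth localized data in \cite{QZ,DLZ}. The results of \cite{BC,BH,CH,QZ,DLZ} use a null structure that \eqref{HC} lacks in general. The massless honeycomb model also has static solutions \cite{BF}, so some smallness is necessary for decay.

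\subsection{Main results}
Let $B_R=\{|x|<R\}$. Given $m$, $S$ and $W$, consider the following property.
\begin{itemize}
\item[(LD)] There is $\ve>0$ such that every solution $\psi\in C([0,\infty);H^1_S)$ of \eqref{NLD} with $\sup_{t\ge0}\|\psi(t)\|_{H^1\cap L^\infty}<\ve$ satisfies $\lim_{t\to\infty}\|\psi(t)\|_{L^2(B_R)}=0$ for all $R>0$.
\end{itemize}

\begin{thm}\label{T1}
Let $S\in\Z$ and let $W$ have order $p$. Then \emph{(LD)} holds in each of the following cases:
\begin{enumerate}[(i)]
\item $m\neq0$ and $p\ge3$;
\item $m=0$ and $p>3$;
\item $m=0$, $p\ge2$ and $W$ is conservative.
\end{enumerate}
\end{thm}

The three ranges are optimal, including their endpoints.

\begin{thm}\label{T2}
Property \emph{(LD)} fails for some $W$ of order $p$ in each of the following cases:
\begin{enumerate}[(i)]
\item $m\neq0$, $1<p<3$ and $S\in\Z$, with $W$ conservative;
\item $m=0$, $1<p\le3$ and $S\ne0,-1$;
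\item $m=0$, $1<p<2$ and $S\in\Z$, with $W$ conservative.
\end{enumerate}
\end{thm}

Theorem \ref{T1} follows from two stronger statements. The first gives scattering in cases (i) and (ii).

\begin{thm}\label{T3}
Let $q=2$ if $m\neq0$, and $2<q<\infty$ if $m=0$. Let $W$ have order $q+1$, with the bound in \eqref{order} valid on all of $\C^2$. If $\psi_0\in H^1_S$ is small in $H^1$, then \eqref{NLD} has a unique solution $\psi\in C([0,\infty);H^1_S)\cap L^q_{t,loc}L^\infty_x$ with $\psi(0)=\psi_0$. Moreover $\sup_t\|\psi(t)\|_{H^1}\lesssim\|\psi_0\|_{H^1}$, and $U(-t)\psi(t)$ converges in $H^1$ as $t\to\infty$.
\end{thm}

The second statement is the core of the paper. It needs no bound on derivatives, and its smallness condition involves only the initial charge.

\begin{thm}\label{T4}
For each $S\in\Z$ there are $\ve_0,\alpha,C>0$ with the following property. Let $\psi\in C([0,\infty);H^1_S)$ and $\psi_0=\psi(0)$. Suppose that $F=i\partial_t\psi-\Ha_0\psi\in L^\infty_{t,loc}L^2_x$ satisfies
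\begin{equation}\label{hypF}
\Im(\bar\psi\cdot F)=0,\qquad |F|\le\Big(K|\psi|+\frac{\delta}{|x|}\Big)|\psi|,
\end{equation}
with constants $K,\delta\ge0$ such that $K\|\psi_0\|_{L^2}+\delta\le\ve_0$. Then, for all $t\ge0$ and $R>0$,
\begin{equation}\label{rate}
\|\psi(t)\|_{L^2(B_R)}^2\le C\Big(\frac R{R+t}\Big)^{\alpha}\|\psi_0\|_{L^2}^2+C\|\psi_0\|_{L^2}\|\psi_0\|_{L^2(|x|>t/2)}.
\end{equation}
\end{thm}

In particular, the charge in any region $|x|\le o(t)$ tends to zero. For cubic models, the rate in \eqref{rate} lets us drop all assumptions at positive times.

\begin{thm}\label{T5}
Let $m=0$, $S\in\Z$ and $0<\sigma\le1$. Let $W$ be conservative of order $3$, with the bound in \eqref{order} valid on all of $\C^2$, as is the case for \eqref{HC}. There is $\nu>0$ such that, if $\psi_0\in H^1_S$ and
\[
\ve:=\|\psi_0\|_{H^1}+\|\langle x\rangle^\sigma\psi_0\|_{L^2}
\]
is small enough, then the solution of \eqref{NLD} with data $\psi_0$ is global and
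\[
|\psi(t,x)|\lesssim\frac{\ve}{|x|^{1/2}}\Big(\frac{|x|}{|x|+\jt}\Big)^{\nu},\qquad t\ge0.
\]
\end{thm}

\subsection{Comparison with earlier results}
For $S\ne0,-1$, the thresholds are as follows.
\begin{center}
\begin{tabular}{l|ccc}
 & \cite[Thm.~1.2]{HMM2} & \cite[Thm.~1.1]{HMM2} (weighted) & sharp range for (LD)\\ \hline
$m\ne0$ & $p\ge7$ & $p\ge5$ & $p\ge3$\\
$m=0$ & $p\ge5$ & $p\ge3$ & $p>3$\\
$m=0$, $W$ conservative & $p\ge5$ & $p\ge3$ & $p\ge2$
\end{tabular}
\end{center}
The weighted theorem assumes that the solution stays small in a weighted $H^1$ space for all time. Its only case not contained in Theorem \ref{T1} is $m=0$, $p=3$ with $W$ not conservative. Remark \ref{weighted} recovers that case for all $S$, and Theorem \ref{T2}(ii) shows that there the weight cannot be removed.

Two limitations should be stated. First, the nonlinearity in Theorem \ref{T2}(ii) is $C^2$ and smooth away from the origin, but it is not a polynomial, and we construct it only for $S\neq0,-1$. Second, for $m=0$ and $p\le3$, global existence is proved only in the setting of Theorem \ref{T5}. Otherwise it is a hypothesis, as in \cite{HMM2}.

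\subsection{Method of proof}
Theorem \ref{T3} is a standard consequence of Strichartz estimates for spinors of fixed vorticity. These are essentially known \cite{FaW,KO,Tao}.

For Theorem \ref{T4} we write one component of $\psi$ as the derivative of a potential that solves a wave equation, a device related to \cite{Bou}. A Morawetz multiplier \cite{Mor} then gives a virial identity at the level of the charge, coercive for every $S$. When charge is conserved, the worst error in this identity contains the product of the incoming and outgoing waves. We control it by an interaction functional of Glimm--Bony type \cite{Bony}. Functionals of this kind were used for 1D Dirac equations in \cite{YZ}.

The virial identity shows that a charge which stays inside a backward light cone must be concentrated near its boundary. Integration along characteristics shows that such a concentration can only come from the initial data. This scheme resembles the non-concentration arguments for equivariant wave maps \cite{ST}.

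The example in Theorem \ref{T2}(ii) uses the long-range effect of cubic terms. They amplify a sequence of weak incoming waves, and damp each wave again after it has been reflected at the origin.

\subsection*{Organization of this paper}
Section \ref{S2} contains the virial identities. Sections \ref{S3} and \ref{S4} prove Theorems \ref{T3} and \ref{T4}. Section \ref{S5} completes the proofs of Theorems \ref{T1} and \ref{T5}, and Section \ref{S6} proves Theorem \ref{T2}. The Strichartz estimates are proved in Appendix \ref{App}.

\section{Virial identities}\label{S2}

\subsection{Preliminaries}
Norms on $\R^2$ are taken with respect to $dx/2\pi$. Implicit constants may depend on $S$, $m$ and the fixed exponents and constants in the statements.

\begin{lem}\label{radial}
If $\psi\in H^1_S$ and $|x|=r>0$, then
\begin{equation}\label{Strauss}
r|\psi(x)|^2\le2\|\psi\|_{L^2(\R^2\setminus B_r)}\|\nabla\psi\|_{L^2}\le\|\psi\|_{H^1}^2,\qquad
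r|\psi(x)|^4\lesssim\|\psi\|_{L^2}\|\nabla\psi\|_{L^2}^3 .
\end{equation}
If $S\ne0,-1$, then also $\|\psi\|_{L^\infty(B_R)}\le\|\nabla\psi\|_{L^2(B_R)}$.
\end{lem}

\begin{proof}
For \eqref{Strauss}, whose first part is Strauss' inequality \cite{Str}, integrate $\partial_r|\psi|^2$ and $\partial_r|\psi|^4$ over $(r,\infty)$ and use $\|\psi\|_{L^6}^3\lesssim\|\psi\|_{L^2}\|\nabla\psi\|_{L^2}^2$. For the last claim, integrate $\partial_r|\psi|^2$ over $(0,r)$ and use $|\nabla\psi|^2\ge|\partial_r\psi|^2+r^{-2}|\psi|^2$.
\end{proof}

In the rest of this section, $\psi\in C_tH^1_S$ solves $i\partial_t\psi=\Ha_0\psi+F$ with $F\in L^\infty_{t,loc}L^2_x$. Evaluating on the half-line $\theta=0$, set
\[
u=(v,w)=r^{1/2}\psi(t,r,0),\qquad G=(G_1,G_2)=-ir^{1/2}F(t,r,0),\qquad\kappa=S+\tfrac12 .
\]
Then $\|\psi\|_{L^2}^2=\int_0^\infty|u|^2dr$, and
\begin{equation}\label{sys}
\partial_tv=-\Big(\partial_r+\frac\kappa r\Big)w+G_1,\qquad
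\partial_tw=-\Big(\partial_r-\frac\kappa r\Big)v+G_2 .
\end{equation}
Exchanging $v$ and $w$ replaces $\kappa$ by $-\kappa$. We may therefore assume $\kappa\ge\frac12$.

For $r>0$ the function $u$ is continuous and has locally square integrable derivatives. By \eqref{Strauss}, $u=O(r^{1/4})$ locally uniformly in time. This justifies the integrations by parts below, and no boundary terms arise at $r=0$.

The outgoing and incoming waves are $a=(v+w)/\sqrt2$ and $b=(v-w)/\sqrt2$. Put
\[
n=|u|^2=|a|^2+|b|^2,\qquad j=2\Re(\bar vw)=|a|^2-|b|^2 .
\]
From \eqref{sys},
\begin{equation}\label{laws}
\partial_tn+\partial_rj=2\Re(\bar u\cdot G),\qquad
\partial_tj+\partial_rn=\Sigma:=\frac{4\kappa}r\Re(\bar ab)+N,
\end{equation}
where $N=2\Re(\bar wG_1+\bar vG_2)$.

We shall use the operator $\mathcal Ag(r)=r^{-\kappa}\int_0^r\varrho^{\kappa-1}g\,d\varrho=\int_0^1y^{\kappa-1}g(yr)\,dy$. Let $0<\gamma<1$, and let $\varphi>0$ be such that $r^{-\gamma}\varphi$ is nonincreasing. Minkowski's inequality gives the Hardy inequality
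\begin{equation}\label{Hardy}
\int_0^\rho\frac\varphi r|\mathcal Ag|^2dr\le\Big(\kappa-\frac\gamma2\Big)^{-2}\int_0^\rho\frac\varphi r|g|^2dr,\qquad0<\rho\le\infty .
\end{equation}

\subsection{The nonlocal virial}
Let $\mathcal Tg=r^{-\kappa}\int_0^r\varrho^\kappa g\,d\varrho$ and $\mu=\kappa(\kappa+1)$. Define
\[
Y=\mathcal Tv,\qquad Z=\partial_rY=v-\frac\kappa rY,\qquad P=2\Re(\bar wZ).
\]
The Cauchy--Schwarz inequality and an integration by parts give
\begin{equation}\label{Y}
|Y(\rho)|^2\le\rho\int_0^\rho|v|^2dr,\qquad
\int_0^\rho|v|^2dr=\int_0^\rho\Big(|Z|^2+\mu\frac{|Y|^2}{r^2}\Big)dr+\kappa\frac{|Y(\rho)|^2}{\rho}.
\end{equation}
In particular $\int_0^\rho|P|\le\int_0^\rho(|w|^2+|Z|^2)\le\int_0^\rho n$.

\begin{prop}\label{virial}
For a smooth weight $\varphi$ on $(0,\infty)$,
\begin{equation}\label{vir}
\partial_t(\varphi P)+\partial_r\Big[\varphi\Big(|w|^2+|Z|^2-\mu\frac{|Y|^2}{r^2}\Big)\Big]=\mathcal B_\varphi+\varphi\mathcal R,
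\end{equation}
where
\[
\mathcal B_\varphi=\varphi'(|w|^2+|Z|^2)+\mu\Big(\frac{2\varphi}r-\varphi'\Big)\frac{|Y|^2}{r^2},\qquad
\mathcal R=N-\frac{2\kappa}r\Re\big(\bar YG_2+\bar w\,\mathcal TG_1\big).
\]
If $0\le\varphi'\le\varphi/r$, then $\mathcal B_\varphi\ge\frac12\varphi'n$.
\end{prop}

\begin{proof}
By \eqref{sys}, $\partial_tY=-w+\mathcal TG_1$. Hence
\[
\partial_tZ=-\partial_rw+G_1-\frac\kappa r\mathcal TG_1,\qquad
\partial_tw=-\partial_rZ+\mu\frac Y{r^2}+G_2 .
\]
Multiply these equations by $2\varphi\bar w$ and $2\varphi\bar Z$, add, and take real parts. Since $2\Re(\bar YZ)r^{-2}=\partial_r(|Y|^2r^{-2})+2|Y|^2r^{-3}$, we obtain \eqref{vir}. The lower bound follows from $\mu\ge\kappa^2$ and $|v|^2\le2|Z|^2+2\kappa^2|Y|^2r^{-2}$.
\end{proof}

Taking $F=0$ and $\varphi=r/(r+R)$ gives the classical local energy estimate. By density it holds for all $f\in L^2$ of vorticity $S$:
\begin{equation}\label{LE}
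\int_\R\|e^{-it\Ha_0}f\|_{L^2(B_R)}^2dt\lesssim R\|f\|_{L^2}^2 .
\end{equation}
The next lemma allows a small forcing of Coulomb size, which need not conserve charge.

\begin{lem}\label{Coulomb}
Let $0<\gamma<1$, $L>0$ and $\varphi_L=(r/(r+L))^\gamma$. There is $\delta_\gamma>0$, independent of $L$, such that if $|G|\le\delta_\gamma|u|/r$ on a compact time interval $J$, then
\[
\int_J\int_0^\infty\frac{\varphi_L}rn\,dr\,dt\lesssim_\gamma\Big(1+\frac{|J|}L\Big)\sup_{t\in J}\int_0^\infty\varphi_Ln\,dr .
\]
\end{lem}

\begin{proof}
We have $|Y|/r\le\mathcal A|u|$ and $|\mathcal TG_1|\le\delta_\gamma\mathcal A|u|$. So \eqref{Hardy} gives $\int\varphi_L|\mathcal R|\lesssim\delta_\gamma\int\varphi_Ln/r$. Also $r^{-1/2}|Y|\le\mathcal A(r^{1/2}|v|)$, so $\int\varphi_L|P|\lesssim\int\varphi_Ln$. Integrate \eqref{vir} over $J\times(0,\infty)$, use $\varphi_L/r\le\varphi_L'/\gamma+\varphi_L/L$, and absorb the term containing $\delta_\gamma$.
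\end{proof}

\begin{rem}\label{weighted}
Let $m=0$, $S\in\Z$, $p\ge3$ and $0<\gamma<1$. Suppose that $\psi$ is uniformly small in $H^1\cap L^\infty$ and that $\sup_t\int r^\gamma n\,dr<\infty$. By \eqref{Strauss}, Lemma \ref{Coulomb} applies. Multiplying by $L^\gamma$ and letting $L\to\infty$ gives $\int_0^\infty\!\int r^{\gamma-1}n\,dr\,dt<\infty$. Thus the Lipschitz function $t\mapsto\|\psi(t)\|_{L^2(B_R)}^2$ is integrable, and so tends to zero.
\end{rem}

\section{High-order nonlinearities: scattering}\label{S3}

\begin{lem}\label{Strichartz}
Let $q=2$ if $m\ne0$, and $2<q<\infty$ if $m=0$. Then $\|U(t)f\|_{L^q_tL^\infty_x}\lesssim\|f\|_{H^1}$ for all $f\in H^1_S$.
\end{lem}

The proof is in Appendix \ref{App}.

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\|\psi\|_X=\|\psi\|_{L^\infty_tH^1}+\|\psi\|_{L^q_tL^\infty_x}$. The bound on $DW$ gives
\[
\|W(\psi)\|_{L^1_tH^1}\lesssim\|\psi\|_X^{q+1},\qquad
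\|W(\psi)-W(\tilde\psi)\|_{L^1_tL^2}\lesssim(\|\psi\|_X+\|\tilde\psi\|_X)^q\|\psi-\tilde\psi\|_{L^\infty_tL^2}.
\]
Consider the spinors of vorticity $S$ with $\|\psi\|_X\le C\|\psi_0\|_{H^1}$. This set is complete for the $L^\infty_tL^2$ distance. By Lemma \ref{Strichartz} and Minkowski's inequality, the Duhamel map is a contraction on it. Since $W(\psi)\in L^1_tH^1$, the fixed point is continuous in $H^1$ and scatters. Uniqueness follows from Gronwall's inequality in $L^2$.
\end{proof}

If $m=0$ and $|DW(z)|\le C_0|z|^2$ on $\C^2$, the same argument with $L^4_tL^\infty_x$ on short intervals gives local well-posedness in $C_tH^1_S\cap L^4_tL^\infty_x$. The existence time depends only on $\|\psi_0\|_{H^1}$.

\section{Low-order nonlinearities: decay in light cones}\label{S4}

We now prove Theorem \ref{T4}. Set $Q=\|\psi_0\|_{L^2}^2$ and $\ve=KQ^{1/2}+\delta$. We may assume $Q>0$. In this section, constants depend only on $S$, and $\ve$ is small. By \eqref{hypF},
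\[
\Re(\bar u\cdot G)=0,\qquad|G|\le V|u|,\qquad V:=Kr^{-1/2}|u|+\delta r^{-1}.
\]
Let $G_a,G_b=(G_1\pm G_2)/\sqrt2$. Then $N=4\Re(\bar aG_a)=-4\Re(\bar bG_b)$, so that
\begin{equation}\label{N}
|N|\le4\min(|a|,|b|)\,V|u|\le6V|a||b| .
\end{equation}
By \eqref{laws}, $2(\partial_t+\partial_r)|a|^2=\Sigma=-2(\partial_t-\partial_r)|b|^2$. Therefore
\begin{equation}\label{char}
\big|(\partial_t+\partial_r)|a|\big|\lesssim\Big(\frac1r+\frac{K|u|}{r^{1/2}}\Big)|b|,\qquad
\big|(\partial_t-\partial_r)|b|\big|\lesssim\Big(\frac1r+\frac{K|u|}{r^{1/2}}\Big)|a| .
\end{equation}
These inequalities hold along almost every characteristic. By continuity, their integrated forms hold along all of them.

Fix $T>0$. For $0<s\le T$ define
\[
\mathcal C_s=\{T-s\le t\le T,\ 0<r\le T-t\},\qquad E(s)=\int_0^sn(T-s,r)\,dr .
\]
The first identity in \eqref{laws} gives
\begin{equation}\label{flux}
E(s)=2\int_0^s|a(T-\rho,\rho)|^2d\rho\le Q .
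\end{equation}
In particular $E$ is continuous and nondecreasing. Let $\J_\varphi(t)=\int_0^{T-t}\varphi P\,dr$. Integrating \eqref{vir} over $\mathcal C_s$ gives
\begin{equation}\label{vircone}
-\J_\varphi(T-s)=\iint_{\mathcal C_s}(\mathcal B_\varphi+\varphi\mathcal R)-\int_0^s\varphi(\rho)\Big(|w+Z|^2-\mu\frac{|Y|^2}{\rho^2}\Big)(T-\rho,\rho)\,d\rho .
\end{equation}

\subsection{Bounds on the nonlinear terms}

\begin{lem}\label{errors}
We have $\iint_{\mathcal C_s}r^{1/2}|\mathcal R|\lesssim\ve\,s^{1/2}E(s)$.
\end{lem}

\begin{proof}
Write $E=E(s)$, and set
\[
I=\iint_{\mathcal C_s}r^{-1/2}n,\qquad D=\iint_{\mathcal C_s}r^{1/2}|a|^2|b|^2 .
\]
Both are finite. By \eqref{N} and Cauchy--Schwarz,
\begin{equation}\label{N2}
\iint_{\mathcal C_s}r^{1/2}|N|\lesssim KD^{1/2}I^{1/2}+\delta I .
\end{equation}
Let $M(t,r)=\int_0^rn\,d\varrho$. Then $\partial_tM=-j$, and $0\le M\le E$ in $\mathcal C_s$. By \eqref{laws},
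\[
\partial_t(jM)+\partial_r(nM)=4|a|^2|b|^2+\Sigma M .
\]
Multiply by $r^{1/2}$ and integrate over $\mathcal C_s$. The bulk term $\frac12r^{-1/2}nM$ has a favourable sign. The base of the cone contributes at most $s^{1/2}E^2$, and so does the lateral boundary, by \eqref{flux}. Since $|\Sigma|\le2\kappa n/r+|N|$, we get
\[
D\lesssim E\big(s^{1/2}E+I+KD^{1/2}I^{1/2}\big).
\]
As $K^2E\le1$, Young's inequality gives $D\lesssim E(s^{1/2}E+I)$. So the right side of \eqref{N2} is $O(\ve(s^{1/2}E+I))$.

We turn to the other terms of $\mathcal R$, at a fixed time and with $\rho=T-t$. We use $|G|\le Kr^{-1/2}n+\delta|u|/r$. For the part containing $K$, we have $|Y|\le r^{1/2}E^{1/2}$. For the term $\bar w\,\mathcal TG_1$ we apply Fubini's theorem together with
\[
\varrho^\kappa\int_\varrho^\rho r^{-1/2-\kappa}|w|\,dr\lesssim E^{1/2}.
\]
For the part containing $\delta$, we use \eqref{Hardy} with $\varphi=r^{1/2}$. The result is
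\[
\int_0^\rho r^{-1/2}\big(|Y||G_2|+|w||\mathcal TG_1|\big)dr\lesssim(KE^{1/2}+\delta)\int_0^\rho r^{-1/2}n\,dr .
\]
Altogether,
\begin{equation}\label{R}
\iint_{\mathcal C_s}r^{1/2}|\mathcal R|\lesssim\ve\,(s^{1/2}E+I).
\end{equation}

Finally, take $\varphi=r^{1/2}$ in \eqref{vircone}. We have $\mathcal B_\varphi\ge\frac14r^{-1/2}n$ and $|\J_\varphi|\le s^{1/2}E$. On the lateral boundary, $w+Z=\sqrt2a-\kappa Y/\rho$, so $|w+Z|^2\lesssim|a|^2+E/\rho$. By \eqref{flux} and \eqref{R}, $I\lesssim s^{1/2}E+\ve I$. Hence $I\lesssim s^{1/2}E$, and \eqref{R} gives the lemma.
\end{proof}

\subsection{The incoming wave}
Set
\[
\tau=\int_{T/2}^\infty n(0,r)\,dr,\qquad E^*(s)=\sup_{s\le s'\le T}(s/s')^{1/2}E(s').
\]

\begin{lem}\label{incoming}
For $0<s\le T$ and $0<h\le\frac12$,
\[
\int_{(1-h)s}^s|b(T-s,r)|^2dr\lesssim hE^*(s)+(T/s)^{C\ve}\tau .
\]
\end{lem}

\begin{proof}
Let $s/2\le r\le s$ and $y=T-s+r\in[T/2,T]$. Consider $a$ and $b$ along the characteristic $\varrho\mapsto(y-\varrho,\varrho)$, for $r\le\varrho\le y$. Apply \eqref{flux} to the cone with vertex at time $y$. Since $T-y\le s/2\le\varrho$, we get
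\[
2\int_0^\varrho|a(y-\varrho',\varrho')|^2d\varrho'\le E(T-y+\varrho)\le\min\big(Q,(2\varrho/s)^{1/2}E^*(s)\big).
\]
By \eqref{char},
\[
\Big|\frac{d|b|}{d\varrho}\Big|\lesssim K\varrho^{-1/2}|a|\,|b|+\big(\varrho^{-1}|a|+K\varrho^{-1/2}|a|^2\big).
\]
On $[2^kr,2^{k+1}r]\cap[r,y]$, the coefficient $K\varrho^{-1/2}|a|$ has integral $O(\ve)$. The term in parentheses has integral $O(2^{-k/4}s^{-1/2}E^*(s)^{1/2})$. Gronwall's inequality, from $\varrho=y$ down to $\varrho=r$, yields
\[
|b(T-s,r)|\lesssim(T/s)^{C\ve}|b(0,y)|+s^{-1/2}E^*(s)^{1/2}\sum_{k\ge0}e^{C\ve k}2^{-k/4}.
\]
The series is bounded for small $\ve$. Square and integrate in $r$.
\end{proof}

\subsection{Loss of charge through the cone}

\begin{prop}\label{step}
There is $\lambda\in(0,\frac12)$, depending only on $S$, such that the following holds for small $\ve$. If $0<s\le T$,
\[
E(\lambda s)\ge(1-\lambda)E(s)\quad\text{and}\quad E^*(s)\le2E(s),
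\]
then $E(s)\lesssim(T/s)^{C\ve}\tau$.
\end{prop}

\begin{proof}
Write $E=E(s)$ and take $\varphi=r$ in \eqref{vircone}. By \eqref{Y}, $\int_0^\rho\mathcal B_r\,dr=E(\rho)-\kappa|Y|^2/\rho$ at time $T-\rho$. The terms in $|Y|^2$ then cancel, because $\mu=\kappa^2+\kappa$, and we find
\[
-\J_r(T-s)=\int_0^s\Big[E(\rho)-2\rho|a|^2+2\sqrt2\,\kappa\Re(\bar aY)\Big]d\rho+\iint_{\mathcal C_s}r\mathcal R .
\]
Here $a$ and $Y$ are evaluated at $(T-\rho,\rho)$.

The first hypothesis gives $\int_0^sE(\rho)d\rho\ge(1-\lambda)^2sE$. By \eqref{flux} it also gives $2\int_{\lambda s}^s|a|^2d\rho\le\lambda E$. Splitting the integrals at $\lambda s$ and using $|Y|\le(\rho E)^{1/2}$, we get
\[
\int_0^s\big(\rho|a|^2+|a||Y|\big)d\rho\lesssim\lambda^{1/2}sE .
\]
Lemma \ref{errors} gives $\iint_{\mathcal C_s}r|\mathcal R|\lesssim\ve sE$. Thus
\begin{equation}\label{lower}
-\J_r(T-s)\ge\big(1-C_1\lambda^{1/2}-C_1\ve\big)sE .
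\end{equation}

For an upper bound, let $e=\frac12|w-Z|^2$ at time $T-s$. Then $-P\le e\le|w|^2+|Z|^2$, so $\int_0^se\,dr\le E$. Since $w-Z=-\sqrt2b+\kappa Y/r$, Lemma \ref{incoming} and the second hypothesis give
\[
\int_{(1-h)s}^se\,dr\le C_2hE+C_2(T/s)^{C\ve}\tau .
\]
Fix $h\in(0,\frac12]$ with $C_2h\le\frac12$. Then
\begin{equation}\label{upper}
-\J_r(T-s)\le(1-h)sE+hs\int_{(1-h)s}^se\,dr\le\Big(1-\frac h2\Big)sE+C_2hs(T/s)^{C\ve}\tau .
\end{equation}
The constants $C_1,C_2$ do not depend on $\lambda$ or $\ve$. Choose $\lambda$ and $\ve$ so that $C_1(\lambda^{1/2}+\ve)\le h/4$, and compare \eqref{lower} with \eqref{upper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Choose $\alpha\in(0,\frac12]$ with $\lambda^\alpha\ge1-\lambda$. Take $\ve_0$ so small that the exponent $C\ve$ in Proposition \ref{step} is at most $\alpha$. We claim that
\begin{equation}\label{twoterm}
E(\rho)\lesssim(\rho/T)^\alpha Q+(T/\rho)^\alpha\tau,\qquad0<\rho\le T.
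\end{equation}
Let $s_*$ maximize $s^{-\alpha}E(s)$ on $[\rho,T]$. If $s_*\ge\lambda T$, then $E(\rho)\le(\rho/s_*)^\alpha E(s_*)\lesssim(\rho/T)^\alpha Q$. Otherwise set $s=s_*/\lambda<T$. By maximality,
\[
E(s')\le\lambda^{-\alpha}(s'/s)^\alpha E(\lambda s)\qquad\text{for }s\le s'\le T .
\]
This implies both hypotheses of Proposition \ref{step}. Hence $E(\rho)\le E(s)\lesssim(T/\rho)^\alpha\tau$, which proves \eqref{twoterm}.

Now take $T=t+R$, so that $\|\psi(t)\|_{L^2(B_R)}^2=E(R)$. Since $E$ is nondecreasing, we may apply \eqref{twoterm} with $\rho=\max\big(R,T(\tau/Q)^{1/(2\alpha)}\big)$. This gives $E(R)\lesssim(R/T)^\alpha Q+(Q\tau)^{1/2}$, and \eqref{rate} follows.
\end{proof}

\section{End of the proofs of Theorems \ref{T1} and \ref{T5}}\label{S5}

\begin{proof}[Proof of Theorem \ref{T1}]
In cases (i) and (ii), multiply $W$ by a smooth radial cutoff that equals $1$ for $|z|\le\frac12$ and vanishes for $|z|\ge1$. The new nonlinearity satisfies the assumptions of Theorem \ref{T3}, with $q=2$ and $q=p-1$ respectively. A solution as in (LD) also solves the new equation, so it scatters in $H^1$. Since $U(t)f\rightharpoonup0$ in $H^1$ for each $f$, Rellich's theorem gives local decay.

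In case (iii), $|\psi|\le1$ implies $|W(\psi)|\le C_0|\psi|^2$. Apply Theorem \ref{T4} with $K=C_0$ and $\delta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
Let $\alpha$ be as in Theorem \ref{T4}, and set $\nu=\frac18\min(\alpha/4,\sigma/2)$. Let $\psi$ be the local solution from Section \ref{S3}. It belongs to $C^1_tL^2$. Suppose that on $[0,T_1]$
\begin{equation}\label{boot}
|u(t,r)|\le\ve^{1/2}\Big(\frac r{r+\jt}\Big)^\nu .
\end{equation}
We shall show that \eqref{boot} holds with $C\ve$ in place of $\ve^{1/2}$, and that $\|\psi(t)\|_{H^1}\lesssim\ve\jt^{C\ve}$. By \eqref{Strauss}, the best constant in \eqref{boot} at time $t$ is continuous in $t$, and is $O(\ve)$ at $t=0$. The theorem then follows by a continuity argument.

\emph{Step 1. Growth of the $H^1$ norm.} Let $0<h<1$ and $\phi(t)=\psi(t+h)-\psi(t)$. Consider the times $L-1\le t\le2L-1$ with $t\le T_1-h$, where $L\ge1$ is dyadic. There, \eqref{boot} gives
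\[
|(i\partial_t-\Ha_0)\phi|\lesssim\ve\,r^{-1}\varphi_L|\phi|,
\]
with $\varphi_L$ as in Lemma \ref{Coulomb} and $\gamma=2\nu$. By that lemma and the first identity in \eqref{laws}, $\|\phi\|_{L^2}^2$ grows by a factor at most $1+C\ve$ on each such interval. Dividing by $h$ and letting $h\to0$ gives $\|\partial_t\psi(t)\|_{L^2}\lesssim\ve\jt^{C\ve}$.

Next, $\|W(\psi)\|_{L^2}\lesssim\ve\||x|^{2\nu-1}\psi\|_{L^2}\lesssim\ve\|\psi\|_{H^1}$ by Hardy's inequality. Since $\|\nabla\psi\|_{L^2}=\|\Ha_0\psi\|_{L^2}$, the equation gives $\|\psi(t)\|_{H^1}\lesssim\ve\jt^{C\ve}$.

\emph{Step 2. The region $r\le\jt^{1/2}$.} Extend $\psi$ beyond $T_1$ by the free flow. Then \eqref{hypF} holds with $K=0$ and $\delta=C_0\ve$. By \eqref{rate}, the $L^2$ norm of $\psi(t)$ on $|x|<2\jt^{1/2}$ is $O(\ve\jt^{-8\nu})$. Apply \eqref{Strauss} to a cutoff of $\psi$ and use Step 1. For small $\ve$ we obtain
\begin{equation}\label{inner}
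|u(t,r)|\lesssim\ve\min(r,1)^{1/4}\jt^{-\nu},\qquad r\le\jt^{1/2}.
\end{equation}

\emph{Step 3. The region $r\ge\jt^{1/2}$.} By conservation of charge, as in \eqref{flux}, the integral of $|a|^2$ along any incoming characteristic is $O(\ve^2)$. The same holds for $|b|^2$ along any outgoing one. Moreover $|u(0,r)|\lesssim\ve\langle r\rangle^{-\sigma/2}$ by \eqref{Strauss}. So \eqref{char}, with $K=0$, gives
\[
|b(t,r)|\le|b(0,t+r)|+C\ve r^{-1/2}\lesssim\ve\jt^{-\nu}.
\]
For $a$, follow the outgoing characteristic backward from $(t,r)$ to the first point $(t',r')$ with $t'=0$ or $r'=\langle t'\rangle^{1/2}$. Then $t'\ge t-r$ and $r'\ge\langle t'\rangle^{1/2}$. By \eqref{char}, \eqref{inner} and the bound on the data,
\[
|a(t,r)|\le|a(t',r')|+C\ve(r')^{-1/2}\lesssim\ve\langle t'\rangle^{-\nu}\le\ve\langle(t-r)_+\rangle^{-\nu}.
\]
For $r\ge1$, both $\jt^{-1}$ and $\langle(t-r)_+\rangle^{-1}$ are $O(r/(r+\jt))$. Together with \eqref{inner}, this improves \eqref{boot} as claimed.
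\end{proof}

\section{Optimality: proof of Theorem \ref{T2}}\label{S6}

All nonlinearities in this section also commute with $\operatorname{diag}(1,i)$. So they satisfy the gauge property in the exact form stated in \cite{HMM2}.

\subsection{Massive case}
Let $m\ne0$ and $1<p<3$. We use the familiar nonrelativistic scaling of solitary waves (see \cite{BoCo}), with a nonlinearity for which it is exact:
\[
W(z)=\big(\sgn(m)|z_1|^{p-1}z_1,\,0\big).
\]
Minimize $\|\Phi\|_{H^1}$ among functions $\Phi=e^{iS\theta}\Phi_0(r)$ with $\|\Phi\|_{L^{p+1}}=1$. The embedding of this class in $L^{p+1}$ is compact \cite{Str}. A multiple of the minimizer solves $-\Delta\Phi+\Phi=|\Phi|^{p-1}\Phi$, and it lies in $H^2\cap W^{1,\infty}$ by elliptic regularity.

For small $k>0$, let $\omega=-\sgn(m)\sqrt{m^2-k^2}$ and
\[
\psi_1=\Big(\frac{k^2}{|m-\omega|}\Big)^{1/(p-1)}\Phi(kx),\qquad
\psi_2=\frac{i}{m-\omega}(\partial_1+i\partial_2)\psi_1 .
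\]
Then $e^{-i\omega t}(\psi_1,\psi_2)$ solves \eqref{NLD} and has vorticity $S$. Its norm in $H^1\cap L^\infty$ is $O(k^{2/(p-1)-1})$, which tends to zero with $k$. This proves (i).

\subsection{Massless conservative case}
Let $m=0$ and $1<p<2$. By the symmetry of \eqref{sys} we may assume $S\ge0$. Put $d=1/(p-1)>1$, $k=1+S(p-1)$ and
\[
y(r)=\frac{r^k}{\sqrt{1+r^{2k}}},\qquad\phi_1=\Big(\frac yr\Big)^d,\qquad\phi_2=y\phi_1 .
\]
Using $ry'=ky(1-y^2)$, $kd=d+S$ and $\phi_1^{p-1}=y/r$, we compute
\[
\Big(\partial_r-\frac Sr\Big)\phi_1=-kd\,\phi_1^{p-1}\phi_2,\qquad
\Big(\partial_r+\frac{S+1}r\Big)\phi_2=\big(2S+1+k-k(d+1)y^2\big)\phi_1^{p}.
\]
Let $\zeta$ be smooth and real, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Define
\[
W(z)=-\zeta\Big(\frac{|z_2|}{|z_1|}\Big)|z_1|^{p-1}\Big(\Big[2S+1+k-k(d+1)\frac{|z_2|^2}{|z_1|^2}\Big]z_1,\ kd\,z_2\Big).
\]
This map is conservative, homogeneous of degree $p$ and smooth away from $0$.

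Since $0<y<1$, the spinor $\psi=(e^{iS\theta}\phi_1,ie^{i(S+1)\theta}\phi_2)$ is a static solution of \eqref{NLD}. Near the origin $\phi_1\sim r^S$ and $\phi_2\sim r^{S+k}$, and at infinity both behave like $r^{-d}$. Hence $\psi\in H^1_S\cap L^\infty$. The static solutions $\lambda^d\psi(\lambda x)$ have norm $O(\lambda^{d-1})$ as $\lambda\to0$. This proves (iii).

\subsection{Massless cubic case}
Let $m=0$ and $S\ne0,-1$, so that $H^1_S\subset L^\infty$. To prove (ii) it suffices to treat $p=3$. We need two linear facts.

First, apply \eqref{LE} to $f$ and to $(\partial_1\pm i\partial_2)f$, which have vorticities $S$ and $S\pm1$. On an annulus $\rho\le|x|\le2\rho$ with $\rho\ge1$, we have $|\psi|^2\lesssim\rho^{-1}\|\psi\|_{H^1(B_{2\rho})}^2$. On $B_1$ we use Lemma \ref{radial}. Summing over dyadic $\rho$ as in \cite{KSS}, we get for $R\geq1$
\begin{equation}\label{KSS}
\int_\R\|U(t)f\|_{H^1(B_R)}^2dt\lesssim R\|f\|_{H^1}^2,\qquad
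\int_\R\|U(t)f\|_{L^\infty(B_R)}^2dt\lesssim\log(2+R)\|f\|_{H^1}^2 .
\end{equation}
By Duhamel's formula, these bounds extend to solutions with a forcing in $L^1_tH^1$.

Second, we use radiation fields \cite{Fri}. Fix $\zeta\in C_c^\infty(\frac12,2)$ with $0\le\zeta\le1$ and $\zeta=1$ near $1$. For $\pm t\ge1$ and $A\in H^1(\R)$, let $\Pt A\in H^1_S$ be the spinor with
\[
u(r)=2^{-1/2}\zeta(r/|t|)A(t\mp r)\,(1,\pm1).
\]
There are bijective linear isometries $\F_\pm:H^1_S\to H^1(\R)$ such that
\begin{equation}\label{rad}
\|U(t)f-\Pt\F_\pm f\|_{H^1}\to0\qquad\text{as }t\to\pm\infty,
\end{equation}
uniformly for $f$ in compact sets. Indeed, by the Hankel transform, the free solutions of \eqref{sys} are
\[
u=\int_\R e^{-i\xi t}(|\xi|r)^{1/2}\big(J_S(|\xi|r),\ i\sgn(\xi)J_{S+1}(|\xi|r)\big)h(\xi)\,d\xi .
\]
Set $\F_\pm f(y)=\pi^{-1/2}\int e^{-i\xi y\mp i\kappa\pi\sgn(\xi)/2}h(\xi)\,d\xi$. For $h\in C_c^\infty(\R\setminus\{0\})$, \eqref{rad} follows from the Bessel asymptotics and integration by parts. The general case follows by density.

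Call $f$ \emph{real} if $u$ takes values in $\R^2$. The free flow preserves this property, and $f$ is real if and only if $\F_\pm f$ is real. A spinor $\psi(t)$ has \emph{radiation field} $A$ if $\|\psi(t)-\Pt A\|_{H^1}\to0$ as $t\to+\infty$.

\smallskip
\emph{The induction.} Fix a real $f$ with $\|f\|_{H^1}=\frac1{10}$, with $\F_+f$ compactly supported, and with $\eta:=\|f\|_{L^2(B_1)}>0$. Fix a sequence of positive integers $\ell(k)\le k$ that takes every value infinitely often. Put
\[
\vartheta_k=2^{-k},\qquad h_k=2^{-k-2},\qquad\eta_k=2^{-k-2}\eta/k,\qquad f_k=e^{i\vartheta_k}f/\ell(k).
\]
The sectors $\Gamma_k=\{\rho e^{i\vartheta}:\rho\ge0,\ \operatorname{dist}(\vartheta-\vartheta_k,\frac\pi2\Z)\le h_k\}$ meet only at $0$.

For $k\ge1$ we construct a nonlinearity $W_k$, a spinor $\Psi_k\in C(\R;H^1_S)$, and numbers $T_k,L_k>0$. For each $\ell\ge1$ we also construct a solution $\psi^k_\ell\in C([0,\infty);H^1_S)$ of \eqref{NLD} with nonlinearity $W^k=W_1+\dots+W_k$. We set $\psi^k_\ell=0$ for $\ell>k$, and $T_0=L_0=0$. The following properties will hold.
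\begin{enumerate}[(a)]
\item $\Psi_k(0)=f_k$ and $\|\Psi_k(t)\|_{H^1}\le\|f_k\|_{H^1}$ for all $t$. Moreover $\|\Psi_k(t)\|_{H^1}\le\eta_k$ for $|t|\ge L_k$, and $T_k-L_k>T_{k-1}+L_{k-1}+1$.
\item $\sup_{t\ge0}\|\psi_\ell^k(t)-\psi_\ell^{k-1}(t)-\mathbf 1_{\ell=\ell(k)}\Psi_k(t-T_k)\|_{H^1}\le\eta_k$.
\item $W^k(\psi^k_\ell)\in L^1_tH^1$, and $\psi^k_\ell$ has a compactly supported radiation field with values in $\Gamma_1\cup\dots\cup\Gamma_k$.
\end{enumerate}
Since $2\sum_{i\ge\ell}\eta_i\le\eta/(2\ell)$, properties (a) and (b) imply $\|\psi^k_\ell(t)\|_{H^1}\le1/(5\ell)$.

At stage $k$ we choose $\Lambda$ large, then $c\in(0,1)$ small, then $T=T_k$ large. Unless stated otherwise, constants may depend on $k$, on $\Lambda$ and on the earlier stages, but not on $c$ or $T$.

\smallskip
\emph{Step 1. An ODE.} Let $\Omega:\R\to\C$ be smooth, $\frac\pi2$-periodic and supported in the arguments of $\Gamma_k$, with
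\[
\Omega(\vartheta_k+h_k\phi)=-\sin2\phi+ih_k\cos2\phi\qquad\text{for }|\phi|\le\pi/4 .
\]
Let $g(z)=\Omega(\arg z)|z|^2z$, a $C^2$ function on $\C$. For $x\in\R$, the solution of $\partial_sz=g(z)$ with $z_0=e^{i\vartheta_k}x$ is
\[
z_s=x(1+4s^2x^4)^{-1/4}e^{i(\vartheta_k+h_k\phi)},\qquad\phi=\tfrac12\arctan(2sx^2).
\]
It stays in $\Gamma_k$. Replacing $h_k$ by $1$ in this formula gives $e^{i\vartheta_k}x(1-2isx^2)^{-1/2}$. Hence $|\partial_xz_s|\le(1+4s^2x^4)^{-3/4}$.

Let $A_s^\pm$ be the pointwise evolution of $A_0^\pm=\F_\pm f_k$. It is a $C^1$ curve in $H^1(\R)$ with constant support, and $\|A^\pm_s\|_{H^1}\le\|f_k\|_{H^1}$. The derivative of $A_0^\pm$ vanishes a.e.\ on its zero set. So dominated convergence gives $\|A_s^\pm\|_{H^1}\to0$ as $|s|\to\infty$. Fix $\Lambda>0$ with $\|A^\pm_{\pm\Lambda}\|_{H^1}\le\eta_k$.

\smallskip
\emph{Step 2. Definition of $W_k$ and $\Psi_k$.} Take $\chi\in C_c^\infty(1,\Lambda+3)$ with $\chi\ge0$ and $\int\chi=\Lambda$. Let $\Theta(z)=(S+1)\arg z_1-S\arg z_2$, which is invariant under $\mathsf R_\theta$ modulo $2\pi$. Define
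\[
W_k(z)=ic\,\chi(-c\log|z|^2)\,\zeta\big(|z_1|/|z_2|\big)\,\Omega(\Theta(z))\,|z|^2z .
\]
This map is smooth and commutes with $\mathsf R_\theta$. It satisfies $|D^lW_k(z)|\le C_kc|z|^{3-l}$ for $l\le2$, and we require $C_kc\le2^{-k}$ and $c\le1/k$. It is supported in $R_k^{-1}\le|z|^2\le e^{-1/c}$, where $R_k=e^{(\Lambda+3)/c}$.

Let $\psi,\tilde\psi$ lie in the unit ball of $H^1_S$, and put $\phi=\psi-\tilde\psi$. By \eqref{Strauss}, the difference $\Delta W=W_k(\psi)-W_k(\tilde\psi)$ vanishes outside $B_{R_k}$. Moreover,
\begin{equation}\label{Lip}
|\Delta W|+|\nabla\Delta W|\lesssim c(|\psi|+|\tilde\psi|)^2(|\phi|+|\nabla\phi|)+c(|\psi|+|\tilde\psi|)|\phi||\nabla\tilde\psi| .
\end{equation}
Write $c_i$ for the value of $c$ at stage $i$, and set $[\psi]^2=\sum_{i\le k}c_i\|\psi\|_{L^\infty(B_{R_i})}^2$. Since $c\log(2+R_k)\lesssim1$, \eqref{KSS} gives
\begin{equation}\label{unif}
\big\|[\psi]\big\|_{L^2(J)}\lesssim\|\psi(t_0)\|_{H^1}+\|(i\partial_t-\Ha_0)\psi\|_{L^1(J;H^1)}
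\end{equation}
on any interval $J\ni t_0$, uniformly in $c$.

Finally, set
\[
s(t)=\sgn(t)\int_{-\infty}^{c\log|t|}\chi,\qquad\Psi_k(t)=U(t)\F_\pm^{-1}A^\pm_{s(t)}\quad\text{for }\pm t\ge0 .
\]
Then $\Psi_k(t)=U(t)f_k$ for $|t|\le e^{1/c}$, and the bounds in (a) hold with $L_k=R_k$. Also
\begin{equation}\label{Psi}
(i\partial_t-\Ha_0)\Psi_k=i\dot s\,U(t)\F_\pm^{-1}g(A^\pm_{s}),\qquad\dot s=\frac c{|t|}\chi(c\log|t|),\qquad\int\dot s\,dt=2\Lambda .
\end{equation}
By \eqref{unif}, both $\|[\Psi_k]\|_{L^2_t}$ and $\|[\psi_\ell^{k-1}]\|_{L^2_t}$ are $O(1)$.

\smallskip
\emph{Step 3. The errors are small.} Write $\Err(\psi)=(i\partial_t-\Ha_0)\psi-W^k(\psi)$. We claim that, as $c\to0$,
\begin{equation}\label{err}
\|\Err(\psi_\ell^{k-1})\|_{L^1([0,\infty);H^1)}+\|\Err(\Psi_k)\|_{L^1(\R;H^1)}\to0 .
\end{equation}
We treat both terms together at first. Let $(\psi,A)$ be either $\psi_\ell^{k-1}$ with its radiation field, or $(\Psi_k,A^\pm_{s(t)})$. In both cases $\|\psi(t)-\Pt A\|_{H^1}\to0$ as $|t|\to\infty$, uniformly in $c$. The spinor $\Pt A$ is supported in $|x|\ge|t|/2$. So \eqref{Lip} and \eqref{Strauss} give, for large $|t|$,
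\[
\|W_k(\psi)-W_k(\Pt A)\|_{H^1}\lesssim\Big([\psi]^2+\frac c{|t|}\mathbf 1_{|t|\le2R_k}\Big)\|\psi-\Pt A\|_{H^1}.
\]
The factor in parentheses has bounded integral over $|t|\ge1$. On any fixed bounded time interval, $W_k(\psi)$ and $W_k(\Pt A)$ are $O(c)$ in $H^1$. Thus, up to $o(1)$ in $L^1_tH^1$, we may replace $W_k(\psi)$ by $\mathbf 1_{|t|\ge1}W_k(\Pt A)$.

With $\tilde A=\zeta(r/|t|)A(t\mp r)$, the spinor $W_k(\Pt A)$ corresponds to
\begin{equation}\label{WP}
u=\frac{ic}r\,\chi\big(c\log r-c\log|\tilde A|^2\big)\,g(\tilde A)\,2^{-1/2}(1,\pm1).
\end{equation}
For $\psi=\psi_\ell^{k-1}$ this vanishes, by (c). Since $\Err(\psi_\ell^{k-1})=-W_k(\psi_\ell^{k-1})$, the first term in \eqref{err} tends to zero.

Now let $\psi=\Psi_k$. On the support of $\tilde A$,
\[
\big|\chi(c\log r-c\log|\tilde A|^2)-\chi(c\log|t|)\big|\lesssim c\big(1+\big|\log|\tilde A|\big|\big),
\]
and the $r$-derivative of this difference is $O(c/r+c|\partial_r\tilde A|/|\tilde A|)$. The singular factors are absorbed by $g(\tilde A)$, which is cubic. Next, $g(\tilde A)=\zeta^3g(A)$, and $r/|t|\to1$ as $|t|\to\infty$ with $t\mp r$ fixed. The profiles $A^\pm_{s(t)}$ range over a compact subset of $H^1(\R)$. Therefore
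\[
\|W_k(\Pt A)-i\dot s\,\Pt g(A)\|_{H^1}\lesssim\frac c{|t|}\mathbf 1_{|t|\le2R_k}\big(c+\omega(t)\big),
\]
where $\omega$ is bounded, independent of $c$, and tends to zero as $|t|\to\infty$. The integral of the right side over $|t|\ge1$ tends to zero with $c$. By \eqref{Psi} and \eqref{rad}, it follows that $(i\partial_t-\Ha_0)\Psi_k-W_k(\Psi_k)\to0$ in $L^1_tH^1$.

It remains to check that $W^{k-1}(\Psi_k)=0$ for small $c$. For $|t|\le e^{1/c}$, the spinor $e^{-i\vartheta_k}\Psi_k$ is real. So $\Theta(\Psi_k)\in\vartheta_k+\pi\Z$ wherever it is defined, and these angles avoid the earlier sectors. For $|t|\ge e^{1/c}$, \eqref{rad} shows that $\|\Psi_k(t)\|_{L^\infty}\to0$ uniformly as $c\to0$, while $W^{k-1}$ vanishes near $0$. This proves \eqref{err}.

Now fix $c$, and let $R=\max_{i\le k}R_i$. The map $W^k$ is smooth and compactly supported, and it vanishes near $0$. So for $\psi,\psi'$ in the ball of radius $\frac12$ in $H^1_S$,
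\[
\|W^k(\psi+\psi')-W^k(\psi)-W^k(\psi')\|_{H^1}\lesssim_c\|\psi\|_{H^1(B_R)}\|\psi'\|_{H^1(B_R)}.
\]
Take $\psi=\psi_\ell^{k-1}$ and $\psi'=\Psi_k(\cdot-T)$. By \eqref{KSS} both factors are square integrable in time, so the integral of their product tends to zero as $T\to\infty$. Consequently, for each $\ell\le k$,
\[
\tilde\psi=\psi_\ell^{k-1}+\mathbf 1_{\ell=\ell(k)}\Psi_k(\cdot-T)
\]
has arbitrarily small error in $L^1([0,\infty);H^1)$, provided that $c$ is small and then $T$ is large.

\smallskip
\emph{Step 4. Correction to an exact solution.} We have $\|\tilde\psi\|_{L^\infty_tH^1}\le\frac3{10}$ and $\|[\tilde\psi]\|_{L^2_t}\lesssim1$. For a fixed small $\delta_0$, split $[0,\infty)$ into $O(1)$ intervals $J$ with $\|[\tilde\psi]\|_{L^2(J)}\le\delta_0$. Let $\|e\|_{X}=\|e\|_{L^\infty(J;H^1)}+\|[e]\|_{L^2(J)}$. Applying \eqref{Lip} to each $W_i$ gives, for $\|e\|_X,\|e'\|_X\le\frac12$,
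\[
\|W^k(\tilde\psi+e)-W^k(\tilde\psi+e')\|_{L^1(J;H^1)}\lesssim\big(\delta_0+\|e\|_X+\|e'\|_X\big)\|e-e'\|_X .
\]
By \eqref{unif}, the Duhamel equation for $e=\psi^k_\ell-\tilde\psi$ can be solved by contraction on each interval. We proceed backward in time, starting from $e(+\infty)=0$. This gives an exact solution $\psi_\ell^k$ with
\[
\|e\|_{L^\infty_tH^1}\lesssim\|\Err(\tilde\psi)\|_{L^1_tH^1},\qquad\lim_{t\to\infty}\|e(t)\|_{H^1}=0,\qquad W^k(\psi^k_\ell)\in L^1_tH^1 .
\]
The implicit constant does not depend on $c$ or $T$, so (b) holds for suitable choices of these parameters. The radiation field of $\psi^k_\ell$ is that of $\psi_\ell^{k-1}$ plus $\mathbf 1_{\ell=\ell(k)}A^+_\Lambda(\cdot-T)$. For large $T$ the two terms have disjoint supports, and $T$ satisfies the inequality in (a). Hence (c) holds too, and the induction is complete.

\smallskip
\emph{Step 5. Conclusion.} Let $W=\sum_kW_k$. The sum is locally finite away from $0$, and $|D^lW(z)|\le|z|^{3-l}$ for $l\le2$. So $W$ has order $3$.

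By (a) and (b), $\psi_\ell^k$ converges in $H^1$ as $k\to\infty$, locally uniformly in time. The limit $\psi_\ell$ solves \eqref{NLD} and satisfies
\[
\sup_t\|\psi_\ell(t)\|_{H^1\cap L^\infty}\lesssim1/\ell .
\]
Whenever $\ell(k)=\ell$, we have $\|\psi_\ell(T_k)-f_k\|_{H^1}\le\eta/(2\ell)$, and hence
\[
\|\psi_\ell(T_k)\|_{L^2(B_1)}\ge\frac{\eta}{2\ell}.
\]
This happens for infinitely many $k$, and $T_k\to\infty$. Since $\ell$ is arbitrary, (LD) fails. This proves (ii), and Theorem \ref{T2}. \qed

\appendix
\section{Proof of Lemma \ref{Strichartz}}\label{App}

The massless estimate is a form of the radial estimates in \cite{FaW}, and we use a maximal function argument as in \cite{MNNO}. The massive estimate is a form of the endpoint estimate of Kato and Ozawa \cite{KO}; see also Tao \cite{Tao}.

Let $\omega(\xi)=\sqrt{m^2+\xi^2}$. The projections $\frac12(1\pm\Ha_m/\omega(|D|))$ preserve $H^1_S$. By the Hankel transform, it therefore suffices to show that, for $l\in\Z$,
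\[
\phi(t,r)=\int_0^\infty e^{it\omega(\xi)}J_l(r\xi)h(\xi)\,\xi\,d\xi
\]
satisfies $\|\phi\|_{L^q_tL^\infty_r}\lesssim\|\langle\xi\rangle\xi^{1/2}h\|_{L^2}$.

\emph{The case $m=0$.} Let $g(t)=\int_0^\infty e^{it\xi}h\,\xi\,d\xi$ and $2<q_0<q$. The integral formula for $J_l$ and H\"older's inequality give
\[
|\phi(t,r)|\lesssim\int_{-1}^1\frac{|g(t+ry)|}{\sqrt{1-y^2}}\,dy\lesssim\big(\mathcal M|g|^{q_0}(t)\big)^{1/q_0},
\]
where $\mathcal M$ is the Hardy--Littlewood maximal operator. Hence $\|\phi\|_{L^q_tL^\infty_r}\lesssim\|g\|_{L^q}\lesssim\|\xi^{3/2-1/q}h\|_{L^2}$, by Sobolev embedding.

\emph{The case $m\ne0$.} For dyadic $N$, let $\phi_N$ correspond to $h_N=h\mathbf 1_{[N,2N)}$, and set $c_N=\langle N\rangle\|\xi^{1/2}h_N\|_{L^2}$. We claim that, for dyadic $R$,
\begin{equation}\label{dyadic}
\big\|\phi_N(t,r)-\mathbf 1_{RN\le1}\phi_N(t,0)\big\|_{L^2_tL^\infty(R\le r\le2R)}\lesssim\min\big(RN,(RN)^{-1/4}\big)\,c_N .
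\end{equation}
Suppose $J_l$ is replaced by a function $B$ with $|B(y)|+y|B'(y)|\le\eta$ for $RN\le y\le4RN$. Then Plancherel's theorem in $t$ and the fundamental theorem of calculus in $r$ give the bound $C\eta c_N$. For $RN\le1$, take $B=J_l-J_l(0)$. This proves \eqref{dyadic} in that range.

For $RN>1$, write $J_l(y)=y^{-1/2}(c_+e^{iy}+c_-e^{-iy})+B(y)$, with $|B|+|B'|\lesssim y^{-3/2}$. The remainder $B$ contributes $O((RN)^{-1/2}c_N)$. For the main terms we use a $TT^*$ argument, with kernel
\[
k(t,y)=\int e^{it\omega(\xi)+iy\xi}\zeta(\xi/N)\,d\xi,\qquad|y|\le R,
\]
where $\zeta$ is a smooth dyadic cutoff. Van der Corput's lemma gives $|k|\lesssim\langle N\rangle^{3/2}|t|^{-1/2}$. For $|t|\ge CR\langle N\rangle/N$, two integrations by parts give $|k|\lesssim N(|t|N^2/\langle N\rangle)^{-2}$. Hence
\[
\int\sup_{|y|\le R}|k(t,y)|\,dt\lesssim\langle N\rangle^2(R/N)^{1/2}.
\]
The main terms therefore contribute $O(R^{-1/2}(R/N)^{1/4}c_N)$, which proves \eqref{dyadic}.

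Sum \eqref{dyadic} over $N$, and bound the supremum over $R$ by the $\ell^2$ sum. Young's inequality gives $O((\sum_Nc_N^2)^{1/2})$. It remains to bound $\sup_R|\sum_{N\le1/R}\phi_N(t,0)|$. Up to a unimodular factor, these sums are partial Fourier integrals of $e^{-i|m|t}\phi(t,0)$ along the lacunary sequence $\omega(2^i)-|m|$. The maximal operator of lacunary partial Fourier integrals is bounded on $L^2(\R)$. Finally, $\|\phi(\cdot,0)\|_{L^2}^2\lesssim\sum_Nc_N^2$ by Plancherel's theorem. \qed

\begin{thebibliography}{99}

\bibitem{BH} I. Bejenaru and S. Herr, \emph{The cubic Dirac equation: small initial data in $H^{1/2}(\R^2)$}, Comm. Math. Phys. 343 (2016), 515--562.

\bibitem{Bony} J.-M. Bony, \emph{Solutions globales born\'ees pour les mod\`eles discrets de l'\'equation de Boltzmann, en dimension 1 d'espace}, Journ\'ees \'Equations aux d\'eriv\'ees partielles (1987).

\bibitem{BF} W. Borrelli and R. L. Frank, \emph{Sharp decay estimates for critical Dirac equations}, Trans. Amer. Math. Soc. 373 (2020), 2045--2070.

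\bibitem{Bou} N. Bournaveas, \emph{A new proof of global existence for the Dirac Klein--Gordon equations in one space dimension}, J. Funct. Anal. 173 (2000), 203--213.

\bibitem{BC} N. Bournaveas and T. Candy, \emph{Global well-posedness for the massless cubic Dirac equation}, Int. Math. Res. Not. 2016, 6735--6828.

\bibitem{BoCo} N. Boussa\"id and A. Comech, \emph{Nonrelativistic asymptotics of solitary waves in the Dirac equation with the Soler-type nonlinearity}, arXiv:1606.07308.

\bibitem{CH} T. Candy and S. Herr, \emph{The massless and the non-relativistic limit for the cubic Dirac equation}, arXiv:2308.12057.

\bibitem{CHN} T. Candy, S. Herr and K. Nakanishi, \emph{Global existence and scattering of large solutions of the cubic Dirac equation}, arXiv:2611.27672.

\bibitem{DLZ} S. Dong, K. Li and J. Zhao, \emph{Cubic Dirac equations with a class of large data}, arXiv:2312.07880.

\bibitem{FaW} D. Fang and C. Wang, \emph{Some remarks on Strichartz estimates for homogeneous wave equation}, Nonlinear Anal. 65 (2006), 697--706.

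\bibitem{FW} C. L. Fefferman and M. I. Weinstein, \emph{Waves in honeycomb structures}, Journ\'ees \'Equations aux d\'eriv\'ees partielles (2012).

\bibitem{Fri} F. G. Friedlander, \emph{Radiation fields and hyperbolic scattering theory}, Math. Proc. Cambridge Philos. Soc. 88 (1980), 483--515.

\bibitem{HMM1} S. Herr, C. Maul\'en and C. Mu\~noz, \emph{Decay of solutions of nonlinear Dirac equations}, Comm. Math. Phys. 407 (2026), Paper No. 94.

\bibitem{HMM2} S. Herr, C. Maul\'en and C. Mu\~noz, \emph{Decay of solutions of nonlinear Dirac equations: the 2D case}, arXiv:2602.00599.

\bibitem{KO} J. Kato and T. Ozawa, \emph{Endpoint Strichartz estimates for the Klein--Gordon equation in two space dimensions and some applications}, J. Math. Pures Appl. 95 (2011), 48--71.

\bibitem{KSS} M. Keel, H. F. Smith and C. D. Sogge, \emph{Almost global existence for some semilinear wave equations}, J. Anal. Math. 87 (2002), 265--279.

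\bibitem{MNNO} S. Machihara, M. Nakamura, K. Nakanishi and T. Ozawa, \emph{Endpoint Strichartz estimates and global solutions for the nonlinear Dirac equation}, J. Funct. Anal. 219 (2005), 1--20.

\bibitem{Mor} C. S. Morawetz, \emph{Time decay for the nonlinear Klein--Gordon equation}, Proc. Roy. Soc. London Ser. A 306 (1968), 291--296.

\bibitem{ST} J. Shatah and A. S. Tahvildar-Zadeh, \emph{Regularity of harmonic maps from the Minkowski space into rotationally symmetric manifolds}, Comm. Pure Appl. Math. 45 (1992), 947--971.

\bibitem{Str} W. A. Strauss, \emph{Existence of solitary waves in higher dimensions}, Comm. Math. Phys. 55 (1977), 149--162.

\bibitem{Tao} T. Tao, \emph{Spherically averaged endpoint Strichartz estimates for the two-dimensional Schr\"odinger equation}, Comm. Partial Differential Equations 25 (2000), 1471--1485.

\bibitem{QZ} Q. Zhang, \emph{Global solutions of 2-D cubic Dirac equation with non-compactly supported data}, arXiv:2303.06897.

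\bibitem{YZ} Y. Zhang, \emph{Global strong solution to a nonlinear Dirac type equation in one dimension}, arXiv:1205.4568.

\end{thebibliography}
\end{document}
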